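\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wsec}{\overline{\sec}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Weighted sectional curvature and topology]{Positive weighted sectional curvature with infinite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every sphere bundle over the circle, of dimension at least three, carries a metric and a vector field $X$ whose weighted sectional curvature $\wsec_X$ is positive. This answers a question of Kennard and Wylie, and shows that the weighted theorems of Myers, Synge and Berger fail for non-gradient fields. For gradient fields we prove that every closed Riemannian manifold is a uniform limit of metrics with $\wsec_f>-\varepsilon$, so almost nonnegative weighted curvature places no restriction on topology. In contrast, $\wsec_f<0$ implies that a conformal metric has negative curvature, which answers a question of Kennard, Wylie and Yeroshkin.
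\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of which closed manifolds support bounds on weighted sectional curvature. Let $(M^n,g)$, $n\ge2$, be a Riemannian manifold with a vector field $X$. For an orthonormal pair $(V,U)$, Wylie \cite{W1} defined
\begin{align*}
\sec_X^V(U)&=\sec(V,U)+\tfrac12L_Xg(V,V),\\
\wsec_X^V(U)&=\sec(V,U)+\tfrac12L_Xg(V,V)+g(X,V)^2.
\end{align*}
The subscript $f$ indicates that $X=\nabla f$, and an inequality such as $\wsec_X>0$ is meant for all orthonormal pairs. The second quantity comes from the curvature of the general torsion free connection with the same unparametrized geodesics as $g$, see \cite{WY}.

Much of the classical theory of positive curvature survives when $X$ is a gradient. A closed manifold with $\wsec_f>0$ has finite fundamental group and satisfies the theorem of Synge and the theorem of Berger on Killing fields \cite{W1}. Further results in this direction are in \cite{KW,KWY,Xu}. On the other hand, Wylie's Cartan--Hadamard theorem for $\wsec_X\le0$ holds for every vector field, and so does his version of Synge's theorem for $\sec_X>0$. This suggests that the gradient hypothesis might be unnecessary, and Kennard and Wylie \cite[Section 1]{KW} asked whether a compact manifold with $\wsec_X>0$ can have infinite fundamental group. Our main result is that it can.

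\begin{theorem}\label{Positive}
Let $n\ge3$ and let $M$ be a smooth $S^{n-1}$-bundle over $S^1$. Then $M$ admits a metric $g$ and a vector field $X$ with $\wsec_X>0$. If $M=S^{n-1}\times S^1$, both can be chosen invariant under the rotations of $S^1$.
\end{theorem}

These manifolds are not homotopy equivalent to any closed manifold of positive Ricci curvature. They also show that each part of \cite[Theorem 1.3]{W1} needs the gradient hypothesis.

\begin{corollary}
In every even dimension $n\ge4$ there is a closed orientable manifold with $\wsec_X>0$ which is not simply connected and has a Killing field without zeros. In every odd dimension $n\ge3$ there is a closed non-orientable manifold with $\wsec_X>0$.
\end{corollary}

The closest earlier example involves the symmetrized curvatures $\sym\sec_X$ and $\sym\wsec_X$, obtained by averaging over the unit vectors $V$ in a plane. The product metric on $S^{n-1}\times S^1$ with a parallel field has $\sym\wsec_X>0$ \cite{KW}. However, in that example $\wsec_X^V(U)$ vanishes whenever $V$ is tangent to the sphere and $U$ to the circle. The work in Theorem \ref{Positive} lies in removing these zeros.

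Next we consider gradient fields. A closed manifold with $\wsec_f\ge0$ has virtually abelian fundamental group \cite{W2}. In the unweighted case, strong restrictions persist when the curvature is only almost nonnegative: the Betti numbers are bounded \cite{Gr} and the fundamental group is virtually nilpotent \cite{FY}. With a density, nothing persists.

\begin{theorem}\label{Dense}
Let $(M,g_0)$ be a closed connected Riemannian manifold and let $\varepsilon>0$. There are a smooth metric $g$ and a smooth function $f$ on $M$ such that
\[
\wsec_f>-\varepsilon\qquad\text{and}\qquad |d_g-d_{g_0}|<\varepsilon .
\]
\end{theorem}

\begin{corollary}\label{Almost}
Let $\varepsilon>0$. Every closed connected manifold admits a metric of diameter at most $1$ and a function $f$ with $\wsec_f>-\varepsilon$. For each $n\ge2$, every compact length space is a Gromov--Hausdorff limit of closed $n$-manifolds with $\wsec_f>-\varepsilon$.
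\end{corollary}

Taking traces gives the same statements for the Bakry--\'Emery tensor $\mathrm{Ric}+\Hess f+\frac{df\otimes df}{n-1}$. Theorem \ref{Dense} resembles Lohkamp's density theorem for negative Ricci curvature \cite{Lo}, although it concerns a lower bound. We have no control on the oscillation of $f$, and we make no claim about bounds of the form $\wsec_f\ge-\varepsilon e^{-4f}$, $f\ge0$, which are studied in \cite{KWY}.

Negative curvature behaves differently. Kennard, Wylie and Yeroshkin extended the theorems of Preissman and Byers to $\wsec_f<0$, and asked whether a closed manifold satisfying this condition has a metric of negative curvature \cite[Section 2.2]{KWY}. It turns out that this follows from a short computation.

\begin{theorem}\label{Negative}
Let $(M,g)$ be a closed Riemannian manifold.
\begin{enumerate}
\item If $\sym\sec_f<0$, and in particular if $\wsec_f<0$, then $e^{-f}g$ has negative sectional curvature. The same holds with weak inequalities.
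\item If $\sym\sec_X\le0$ for some vector field $X$, then $M$ is aspherical.
\end{enumerate}
\end{theorem}

Part (2) was known for surfaces \cite{KW} and under the stronger assumption $\wsec_X\le0$ \cite{W1}. The computation behind (1) also settles another part of the question of Kennard and Wylie, who asked whether the torus admits $\sym\wsec_f>0$.

\begin{proposition}\label{Sym}
Every closed manifold admits a metric and a function with $\sym\wsec_f>0$.
\end{proposition}

\begin{remark}
The motivating question of \cite{KW} is whether $\sec_X>0$ or $\wsec_f>0$ implies the existence of a positively curved metric. Our examples satisfy neither hypothesis, and we do not address that question. We also do not decide whether a torus admits $\wsec_X>0$.
\end{remark}

In section 2 we reduce Theorem \ref{Positive} to an inequality on the sphere, which we solve in section 3. Section 4 contains a gluing theorem for manifolds with convex boundary, and section 5 uses it to prove Theorem \ref{Dense}. The last section treats negative and symmetrized curvature.

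\section{The basic equations}

\subsection{Large vector fields}
From now on we regard $X$ as a $1$-form. For a $1$-form $\alpha$ we write $D\alpha$ for the symmetric part of $\nabla\alpha$. Thus $D\alpha(\dot\gamma,\dot\gamma)=\frac{d}{dt}\alpha(\dot\gamma)$ along a geodesic, and $D(g(Z,\cdot))=\frac12L_Zg$. If $u$ is a positive function and $X=u^{-1}du+u^{-2}\alpha$, then the cross terms in $DX+X\otimes X$ cancel and
\begin{equation}\label{split}
\wsec_X^V(U)=\sec(V,U)+\frac{\Hess u(V,V)}{u}+\frac{D\alpha(V,V)}{u^2}+\frac{\alpha(V)^2}{u^4}.
\end{equation}
For a triple $(g,u,b)$, with $b$ a $1$-form, set
\[
\cS(V,U)=\sec(V,U)+\frac{\Hess u(V,V)}{u}+\frac{Db(V,V)}{u^2}.
\]
The next lemma says that a large vector field takes care of most directions. A similar stretching is used for Weyl connections in \cite{TW}.

\begin{lemma}\label{Stretch}
Let $Z$ be a vector field with $L_Zg\ge0$ on a compact set $C$. Suppose that $\cS(V,U)>0$ on $C$ whenever $g(Z,V)=0$ and $L_Zg(V,V)=0$. Then for all large $A$ the form
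\[
X_A=u^{-1}du+u^{-2}\big(b+A\,g(Z,\cdot)\big)
\]
has $\wsec_{X_A}>0$ on $C$.
\end{lemma}

\begin{proof}
By \eqref{split},
\[
\wsec_{X_A}^V(U)=\cS(V,U)+\frac{A}{2u^2}L_Zg(V,V)+\frac{\big(b(V)+A\,g(Z,V)\big)^2}{u^4}.
\]
Suppose this is nonpositive along a sequence $A_i\to\infty$, $(V_i,U_i)\to(V,U)$. The last two terms are nonnegative, so they stay bounded and $\cS(V,U)\le0$. Boundedness forces $L_Zg(V,V)=0$ and $g(Z,V)=0$, a contradiction.
\end{proof}

\subsection{Metrics with a circle symmetry}
Let $(B,h)$ be a closed manifold and write $R^V(W)=R(W,V)V$. Let $u>0$ be a function on $B$ such that, for each unit vector $V$, the operator
\[
\overline R^V=R^V+u^{-1}\Hess u(V,V)\,\mathrm{id}
\]
is positive definite on $V^\perp$. Given a $1$-form $\theta$ on $B$, define $J=J(V)$ by
\[
h(J,W)=\tfrac12u^3\,d\theta(V,W).
\]
Let $\dot J$ be the covariant derivative of $J(\dot\gamma)$ along the geodesic with $\dot\gamma(0)=V$. Both $J$ and $\dot J$ are perpendicular to $V$. Put
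\[
q(V)=u^{-2}\Big(|J|^2-h\big((\overline R^V)^{-1}\dot J,\dot J\big)\Big).
\]

\begin{proposition}\label{Circle}
Suppose there is a $1$-form $\beta$ on $B$ such that
\begin{equation}\label{fat}
q(V)+D\beta(V,V)>0\quad\text{for all unit vectors }V.
\end{equation}
On $B\times\R$ let $g=h+u^2(dt+a\theta)^2$ and $b=a^2\beta$. If $a>0$ is small, the triple $(g,u,b)$ has $\cS(V,U)>0$ whenever $V\perp\partial_t$.
\end{proposition}

\begin{remark}
For $u=1$ and $\beta=0$, \eqref{fat} is the condition of Chaves, Derdzi\'nski and Rigas for a connection metric to have positive curvature \cite{CDR}; see also \cite{Ta}. It then forces $d\theta$ to be nondegenerate, which is impossible for an exact form on a closed manifold.
\end{remark}

\begin{proof}[Proof of Proposition \ref{Circle}]
Let $Z=\partial_t$ and $e=Z/u$. The geodesic tangent to $V\perp Z$ is horizontal and projects to a geodesic of $B$. Primes denote covariant derivatives along it, and vectors on $B$ are identified with their horizontal lifts. Since $Z$ is Killing, $2g(\nabla_VZ,\cdot)$ is the contraction of $V$ with $d(u^2(dt+a\theta))$. This gives $Z'=u'e+au^{-1}J$, and therefore
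\[
e'=au^{-2}J,\qquad J'=\dot J-au^{-2}|J|^2e,\qquad Z''=u''e+au^{-1}J'.
\]
As $Z$ is a Jacobi field, the curvature of $g$ satisfies
\[
R^V(e)+\frac{u''}{u}e=a^2u^{-4}|J|^2e-au^{-2}\dot J .
\]
Write $U=\lambda e+W$ with $W$ horizontal. Using O'Neill's formula for the horizontal part, we obtain
\begin{align*}
\cS(V,U)={}&(a\lambda)^2\big(u^{-4}|J|^2+u^{-2}D\beta(V,V)\big)-2a\lambda u^{-2}h(\dot J,W)+h(\overline R^VW,W)\\
&+a^2\big(u^{-2}D\beta(V,V)|W|^2-3u^{-4}h(J,W)^2\big).
\end{align*}
The first line is a quadratic form in $(a\lambda,W)$ whose coefficients do not depend on $a$. Its block $\overline R^V$ is positive definite, and the Schur complement of that block is $u^{-2}(q(V)+D\beta(V,V))>0$. So the form is positive definite, uniformly in $V$. The second line is $O(a^2|W|^2)$.
\end{proof}

\section{Positive curvature}

In this section we solve \eqref{fat} on the sphere and prove Theorem \ref{Positive}. Let $h_0=\langle\cdot,\cdot\rangle$ be the round metric on the unit sphere $S^{n-1}\subset\R^n$, $n\ge3$.

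\subsection{A computation on the round sphere}
For a point $p\in S^{n-1}$ and $0<s\le\frac12$, let
\begin{equation}\label{defu}
u(x)=1-(1-s)\langle p,x\rangle=s+\tfrac{1-s}{2}|x-p|^2 .
\end{equation}
Then $\Hess u=(1-u)h_0$ and $|\nabla u|^2=(1-s)^2-(1-u)^2$. In particular $\overline R^V=u^{-1}\mathrm{id}$.

\begin{lemma}\label{Round}
Let $\xi$ be a Killing field of $h_0$ and let $\theta=u^{-2}\langle\xi,\cdot\rangle$. There is a $1$-form $\beta_0$ such that
\[
q(V)=D\beta_0(V,V)+T(V,V),\qquad\text{where}\quad T(V,V)=\frac{u-2s+s^2}{u^2}\,\langle\xi,V\rangle^2 .
\]
\end{lemma}

\begin{proof}
Along a unit speed geodesic with velocity $V$, the function $c=\langle\xi,V\rangle$ is constant, $\xi''=-(\xi-cV)$, $u''=1-u$ and $(\nabla u)'=(1-u)V$. From the definition of $J$,
\[
J=u\xi'-u'\xi+c\nabla u,\qquad \dot J=u\xi''-u''\xi+c(1-u)V=-(\xi-cV).
\]
Hence $q=u^{-2}|J|^2-u^{-1}|\xi-cV|^2$. Define $\beta_0(V)=\langle J+c\nabla u,\xi/u\rangle$, which is linear in $V$. Since $(\xi/u)'=u^{-2}(J-c\nabla u)$,
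\begin{align*}
D\beta_0(V,V)&=\big\langle-(\xi-cV)+c(1-u)V,\ \xi/u\big\rangle+u^{-2}\big(|J|^2-c^2|\nabla u|^2\big)\\
&=q-c^2u^{-2}\big(|\nabla u|^2-u(1-u)\big).
\end{align*}
Finally, $|\nabla u|^2-u(1-u)=u-2s+s^2$.
\end{proof}

The tensor $T$ has rank at most one and has negative directions near $p$. We remove both defects by averaging.

\subsection{Averaging}
Let $\zeta$ be a real skew-symmetric $n\times n$ matrix with eigenvalues $i\lambda_1,\dots,i\lambda_n$, where $\lambda_1>\dots>\lambda_n$ are integers. We view $\zeta$ as a Killing field with flow $\rho_\tau=e^{\tau\zeta}$. For a tensor or a function $T$ let $\overline T=\frac1{2\pi}\int_0^{2\pi}\rho_\tau^*T\,d\tau$.

\begin{lemma}\label{Average}
One can choose $\xi$, $p$ and $s$ in Lemma \ref{Round} so that $\overline T$ is positive definite.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$ be a basis of complex valued linear functions on $\R^n$ with $z_j\circ\rho_\tau=e^{i\lambda_j\tau}z_j$. Take $\xi(x)=\langle v,x\rangle w-\langle w,x\rangle v$ and expand
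\[
\langle\xi(x),V\rangle=\sum_{j<l}\xi_{jl}\,(z_j\wedge z_l)(x,V).
\]
Each $\xi_{jl}$ is a nonzero polynomial in $(v,w)$, because the simple $2$-forms span all $2$-forms. So we can choose $v,w$ with every $\xi_{jl}\ne0$. We may take them orthonormal, as this only rescales $\xi$.

Let $(x,V)$ be an orthonormal pair. Let $j$ be the first index for which $z_j$ does not vanish on their span, and let $l$ be the first index with $(z_j\wedge z_l)(x,V)\ne0$. Any pair $j'<l'$ with $(z_{j'}\wedge z_{l'})(x,V)\neq0$ has $j'\ge j$ and $l'\ge l$. Thus exactly one term contributes to the frequency $\lambda_j+\lambda_l$ in the trigonometric polynomial
\[
\tau\mapsto\langle\xi(\rho_\tau x),\rho_\tau V\rangle,
\]
which is therefore not identically zero. It follows that the average of $\langle\xi,\cdot\rangle^2$ is positive definite.

Since $n\ge3$, there is a unit vector $p$ perpendicular to $v$ and $w$. Then $\xi(p)=0$, so by the previous paragraph $p$ is not a fixed point of the flow. By \eqref{defu} we have $|\xi(x)|^2\le|x-p|^2\le4u$ and $u\le2$. Hence for unit vectors $V$,
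\[
T(V,V)\ge\tfrac12\langle\xi,V\rangle^2-\frac{8s}{u}.
\]
The function $s/u$ is at most $1$, and away from $p$ it decreases to $0$ as $s\downarrow0$. Every orbit meets $p$ for at most finitely many $\tau\in[0,2\pi]$. So the average of $s/u$ decreases to $0$ at every point, and the convergence is uniform by Dini's theorem. Thus $\overline T>0$ for small $s$.
\end{proof}

The flow preserves neither $u$ nor $\theta$. Nevertheless, a small change of metric together with a large multiple of $\zeta$ replaces $T$ by its average.

\begin{lemma}\label{Solve}
With $u$ and $\theta$ as above, there are a metric $h$ on $S^{n-1}$ and a $1$-form $\beta$ for which $\overline R^V>0$ and \eqref{fat} holds.
\end{lemma}

\begin{proof}
Set $k=\frac1\pi\int_0^{2\pi}\tau\,\rho_\tau^*(\overline T-T)\,d\tau$. Integration by parts gives $\frac12L_\zeta k=\overline T-T$. Let
\[
h=h_0+\delta k,\qquad \beta=\delta^{-1}h(\zeta,\cdot)-\beta_0 .
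\]
Since $L_\zeta h_0=0$, in the metric $h$ we have $D\beta=\overline T-T-D\beta_0$. Now let $\delta\to0$ with $u$, $\theta$ and $\beta_0$ fixed. Then $\overline R^V$, $q$ and $D\beta_0$ converge uniformly to their values for $h_0$. By Lemma \ref{Round}, $q+D\beta$ converges uniformly to $\overline T>0$.
\end{proof}

\subsection{Sphere bundles}

\begin{proof}[Proof of Theorem \ref{Positive}]
Let $Z=\partial_t$. Lemma \ref{Solve} and Proposition \ref{Circle} give a $Z$-invariant triple $(g_0,u_0,b_0)$ on $S^{n-1}\times\R$ with $\cS(V,U)>0$ for $V\perp Z$. Applying Lemma \ref{Stretch} on $S^{n-1}\times S^1$ proves the theorem for the product.

In general $M$ is the mapping torus of a diffeomorphism $\varphi$ of $S^{n-1}$. Let $(g_1,u_1,b_1)$ be the pullback of $(g_0,u_0,b_0)$ by $\varphi\times\mathrm{id}$, and fix $\Lambda>1$ with $\Lambda g_1>g_0$. Let $\chi(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$, with $\chi'>0$ on $(0,1)$. Put
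\[
(g,u,b)=(1-\chi)\,(g_0,u_0,b_0)+\chi\,(\Lambda g_1,u_1,b_1).
\]
For $0<t<1$ the tensor $L_Zg=\chi'(\Lambda g_1-g_0)$ is positive definite. At $t=0$ and $t=1$ we have $L_Zg=0$ and $\cS(V,U)>0$ for $V\perp Z$, since multiplying the metric by a constant divides $\cS$ by that constant. By Lemma \ref{Stretch}, $\wsec_{X_A}>0$ on $S^{n-1}\times[0,1]$ for all large $A$.

For a constant $\lambda\ge1$, the form $X_A$ of the triple $(\lambda g_1,u_1,b_1)$ equals the form $X_{\lambda A}$ of $(g_1,u_1,b_1)$. So we can fix $A$ so large that these triples also have $\wsec_{X_A}>0$ for all $\lambda\in[1,\Lambda]$. By compactness this remains true for a function $\lambda(t)\in[1,\Lambda]$ with $\lambda'$ and $\lambda''$ small enough. Choose such a function on a long interval $[1,L]$, equal to $\Lambda$ near $1$ and to $1$ near $L$. The resulting metric and form on $S^{n-1}\times[0,L]$ match smoothly under $(x,L)\sim(\varphi(x),0)$.
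\end{proof}

\section{Gluing along convex boundaries}

We now turn to gradient fields. Fix $\varepsilon>0$, and for a function $w$ of any sign set
\[
\cL w(V,U)=\Hess w(V,V)+(\sec(V,U)+\varepsilon)\,w .
\]
If $u=e^f$, then $\wsec_f>-\varepsilon$ is equivalent to $\cL u>0$. As in the averaging arguments of \cite{KW}, it matters that this condition is linear in $u$. We call a compact Riemannian manifold, possibly disconnected, \emph{admissible} if its boundary has nonnegative second fundamental form and it carries a positive function $u$ with $\cL u>0$. Euclidean balls are admissible with $u=1$. So are balls of any radius in the space of curvature $-\kappa^2$, with $u=\cosh(\kappa r)$; this is one of the examples with $\wsec_f=0$ in \cite{W1}.

\subsection{Collars and necks}
The first lemma extends the density over an expanding collar. It is a variant of the examples on $\R\times N$ in \cite{KW}.

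\begin{lemma}\label{Collar}
Let $W$ be admissible. Extend its metric smoothly to $\widehat W=W\cup(\partial W\times[0,1])$ by $dt^2+k_t$ with $\partial_tk_t\ge0$. Suppose that at each point of the collar either $\partial_tk_t>0$ or $\sec>-\varepsilon$. Then $\widehat W$ carries a positive function $u$ with $\cL u>0$.
\end{lemma}

\begin{proof}
Let $w=e^{-A/t}$ for $t>0$ and $w=0$ on $W$. We have $\Hess t=\frac12\partial_tk_t\ge0$, so for $A\ge3$ and $t>0$,
\[
w^{-1}\cL w\ge A\,(\Hess t+dt^2)(V,V)+\sec(V,U)+\varepsilon .
\]
By compactness this is positive when $A$ is large. Let $u_0$ be a positive smooth extension of the given function on $W$. Then $\cL u_0>0$ near $W$, and $u=u_0+Cw$ works for large $C$.
\end{proof}

The second lemma joins two unrelated densities across an arbitrarily short neck. The middle of the neck is a warped product of the kind that appears in Wylie's splitting theorem \cite{W2}.

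\begin{lemma}\label{Neck}
Let $(F,k)$ be compact with $\sec>-\varepsilon$, and let $\eta>0$. Give $F\times[-7\eta,7\eta]$ the metric $ds^2+k$, and let $u$ be a positive smooth function on $\{s\ne0\}$ with $\cL u>0$. Then there are a smooth function $\rho(s)\ge1$, equal to $1$ for $|s|\ge2\eta$, and a positive smooth function $\tilde u$, equal to $u$ for $|s|\ge6\eta$, such that $\cL\tilde u>0$ in the metric $ds^2+\rho^2k$.
\end{lemma}

\begin{proof}
For a function $w(s)>0$ write $\rho'/\rho=P$ and $w'/w=P+Q$. Let $V_s=ds(V)$ and $U_s=ds(U)$. The curvature formulas for a warped product give
\begin{equation}\label{warp}
\begin{split}
w^{-1}\cL w=\varepsilon&+V_s^2\,(Q'+Q^2+2PQ)+U_s^2\,(PQ-P')\\
&+(1-V_s^2-U_s^2)(\rho^{-2}K+PQ),
\end{split}
\end{equation}
where $K$ is a sectional curvature of $F$. The last term is absent if $\dim F=1$.

Let $\vartheta(s)$ be smooth, odd and nonincreasing, with $\vartheta=1$ for $s\le-\eta$. Let $\tau(s)\in[0,\frac\pi2]$ be smooth and even, with $\tau=\frac\pi2$ for $|s|\le\eta$ and $\tau=0$ for $|s|\ge2\eta$. For large $\mu$ take
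\[
P=\mu\vartheta\sin^2\tau,\qquad Q=\mu\vartheta\cos^2\tau .
\]
We normalize so that $\rho=1$ for $|s|\ge2\eta$ and $w=e^{\mu(4\eta-|s|)}$ for $|s|\ge\eta$. Then $\rho\ge1$ and $PQ\ge0$, so $\rho^{-2}K+PQ>-\varepsilon$.

For $|s|\le\eta$ we have $Q=0$ and $P'\le0$, so \eqref{warp} is positive. For $|s|\ge\eta$ put $\omega=\mu\sin\tau\cos\tau$. Then $PQ=\omega^2$ and $|P'|=|Q'|=2|\tau'|\omega$, so it suffices that
\[
\omega^2-2|\tau'|\omega>-\varepsilon .
\]
This holds for every $\mu$ where $(\tau')^2<\varepsilon$. On the compact set where $(\tau')^2\ge\varepsilon$ we have $0<\tau<\frac\pi2$, so it holds there for large $\mu$. Thus $\cL w>0$.

Let $\chi_1(s)$ and $\chi_2(s)$ be cutoff functions, with $\chi_1$ rising from $0$ to $1$ on $2\eta\le|s|\le3\eta$ and $\chi_2$ falling from $1$ to $0$ on $5\eta\le|s|\le6\eta$. Set $\tilde u=\chi_1u+\chi_2w$. By linearity we only need to check the two transition regions, where the metric does not depend on $\mu$. On the first, $w$ is convex, so $\cL w\ge(\sec+\varepsilon)e^{\mu\eta}\to\infty$ uniformly. On the second, $\chi_2w\to0$ in $C^2$. Hence $\cL\tilde u>0$ for large $\mu$.
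\end{proof}

\subsection{The gluing theorem}
Let $F_+,F_-\subset\partial W$ be disjoint compact submanifolds of codimension zero, and let $\psi:F_+\to F_-$ be a diffeomorphism. Denote by $W_\psi$ the manifold obtained by gluing along $\psi$, with its usual smooth structure and the quotient length metric. Gluing theorems for weighted Ricci curvature, such as the one in \cite{RT}, require the metrics and densities to match. Here $\psi$ is arbitrary.

\begin{theorem}\label{Glue}
Let $(W,g)$ be admissible and let $\eta>0$. There are an admissible manifold $(W',g')$ containing $W$, and a map $r:W'\to W_\psi$ extending the quotient map, such that
\begin{enumerate}
\item $g'\le(1+\eta)g$ on $W$;
\item $r$ does not increase lengths and is within distance $\eta$ of a diffeomorphism;
\item the fibers of $r$ have diameter less than $\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\eta$ is small and prove (2) and (3) with $O(\eta)$ in place of $\eta$. Multiplying $g$ by a function slightly larger than $1$ and $C^2$-close to $1$, we can make $\Sigma=\partial W$ strictly convex while keeping $W$ admissible. Let $k_0$ be the induced metric on $\Sigma$, and let $E=\partial F_+\cup\partial F_-$. If $E$ is empty, the parts of the construction near $E$ are omitted.

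\emph{The collar.} Choose a metric $k$ on $\Sigma$ which is a product near $E$ and makes $\psi$ an isometry. After multiplying it by a large constant, we have $k>k_0$, $\sec_k>-\varepsilon$, and $k=dz^2+k_E$ on the strip $|z|\le1$. Here $z$ is the signed distance from $E$, negative in $F_\pm$. Let $\kappa(z)\ge0$ be smooth and supported in $(-\eta,0)$, with integral $\frac\pi2$. For $t\ge\eta$ define
\[
k_t=\big(1+(t-\eta)\kappa(z)\big)^2dz^2+k_E
\]
on the strip, and $k_t=k$ elsewhere. Over the strip, $dt^2+k_t$ is the product of $k_E$ with the flat metric outside a convex plane curve $\Gamma(z)$ of curvature $\kappa$, written in normal coordinates. Thus $\partial_tk_t\ge0$ and $\sec>-\varepsilon$ for $t\ge\eta$.

On $[0,\eta]$ we choose $k_t$ so that $\partial_tk_t>0$ for $t<\eta$ and $dt^2+k_t$ matches smoothly at both ends. To do this, extend the two given families slightly into the interval and cut off their derivatives very close to $0$ and $\eta$. Then add $\chi(t)k'$ to the sum of the cut off derivatives, where $\chi>0$ on $(0,\eta)$ vanishes to infinite order at the endpoints. The tensor $k'$ is chosen to make the total integral $k-k_0$, and it is positive definite if the cutoffs are narrow. Lemma \ref{Collar} now gives $u>0$ on $\widehat W=W\cup(\Sigma\times[0,1])$ with $\cL u>0$.

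\emph{The neck.} Choose Euclidean coordinates $(x,y)$ in the plane with $x=z$ and $y=t-\eta$ where $z\le-\eta$. The curve $\Gamma$ follows the line $y=0$, turns through a right angle, and for $z\ge0$ runs down a line $x=x_0$, where $-\eta<x_0<0$. Let $\Delta$ be the curved triangle bounded by $\Gamma$ and these two lines, and let $F$ be $F_+$ with the strip $z>x_0$ removed.

Over each of $F_\pm$, the region $\{x\le x_0,\ 0\le y\le7\eta\}$ continues away from the strip as $\{\eta\le t\le8\eta\}$. In this way it forms a cylinder in $\widehat W$ isometric to $(F,k)\times[0,7\eta]$. Take the union of $W$, $\Sigma\times[0,\eta]$, $E\times\Delta$ and these two cylinders, and identify the tops of the cylinders by $\psi$. The result is a smooth Riemannian manifold $W'$. Its boundary consists of $\{t=\eta\}$ outside $F_\pm$ and of $\{x=x_0\}$ near $E$. These pieces fit together smoothly and are totally geodesic.

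The two cylinders form a product $F\times[-7\eta,7\eta]$ in $W'$, and $u$ is defined off its middle slice. Apply Lemma \ref{Neck} there, and call the new metric $g'$. The boundary stays totally geodesic because $k$ is a product near $\partial F$. So $(W',g')$ is admissible and (1) holds.

\emph{The map $r$.} Let $r$ be induced by the projection $\Sigma\times[0,1]\to\Sigma$. It is well defined because the two cylinders project into $F_\pm$ and correspond under $\psi\times\mathrm{id}$. It does not increase lengths because $k_t\ge k_0$ and $\rho\ge1$. Shrinking the collar and the neck, and stretching $F$ onto $F_+$, gives a diffeomorphism $W'\to W_\psi$ within $O(\eta)$ of $r$.

Finally, Lemma \ref{Neck} does not change the length of the $s$-lines. Any point of $W'\setminus W$ reaches its projection to $\Sigma$ by following an $s$-line out of the neck, then a $t$-line, and then a $z$-line in $\Sigma$, each of length $O(\eta)$. Two points identified by $\psi$ can be moved a distance at most $\eta$ to lie outside $\{-\eta<z\le0\}$, where they are joined through the neck by a curve of length $16\eta$. This proves (3).
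\end{proof}

\section{Almost nonnegative curvature}

To prove Theorem \ref{Dense} we assemble $M$ from admissible balls. Euclidean balls supply the short paths. The remaining handles are very negatively curved balls, which create no shortcuts.

\begin{proof}[Proof of Theorem \ref{Dense}]
Write $d_0=d_{g_0}$ and let $\delta>0$ be small. The constants in $O(\cdot)$ depend only on $(M,g_0)$.

\emph{A graph approximating $d_0$.} Take a smooth triangulation $K_0$ with simplices of diameter less than $\delta$. Join each pair of vertices at distance $d\le2\sqrt\delta$ by a piecewise linear path of length at most $d+\delta$. Let $K$ be a subdivision whose $1$-skeleton contains these paths. Call a vertex of $K$ marked if it is a vertex of $K_0$ or lies on one of the paths.

An unmarked vertex $v$ lies in the interior of a simplex $\sigma$ of $K_0$. Choose an edge path in $\sigma$, with as few edges as possible, from $v$ to a vertex which is marked or lies in $\partial\sigma$. Call the next vertex on it the successor of $v$. Following successors leads to a marked vertex $\pi(v)\in\sigma$. For marked $v$ put $\pi(v)=v$.

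Give each edge $vw$ of $K$ the length $d_0(\pi(v),\pi(w))\le\delta$, and let $d_K$ be the resulting path pseudometric on the vertices. Every vertex is at $d_K$-distance zero from a marked vertex, and so within $O(\sqrt\delta)$ of a vertex of $K_0$. Cut a minimal geodesic into $O(\delta^{-1/2})$ pieces of length at most $\sqrt\delta$, and move their endpoints to nearby vertices of $K_0$. This shows that
\begin{equation}\label{graph}
d_K(v,w)\le d_0(v,w)+O(\sqrt\delta)
\end{equation}
for all vertices $v,w$ of $K$.

\emph{Attaching the handles.} The triangulation $K$ gives a handle decomposition $M_0\subset\dots\subset M_n=M$ with one $j$-handle, of diameter $O(\delta)$, for each $j$-simplex. Let $0<\eta<\delta$. We construct admissible manifolds $W_0\subset\dots\subset W_n$, diffeomorphisms $\iota_j:W_j\to M_j$, and length nonincreasing maps $\pi_j:W_j\to(M,g_0)$ with $d_0(\iota_j,\pi_j)=O(\delta)$.

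Let $W_0$ consist of one Euclidean ball of diameter $\eta$ for each vertex $v$. Denote its center by $\hat v$, and let $\pi_0=\pi(v)$ on it. Given $W_{j-1}$, take one ball for each $j$-handle, with attaching map transported to $W_{j-1}$ by $\iota_{j-1}^{-1}$. We give each ball an admissible metric of diameter $O(\delta)$ and a length nonincreasing map to $M$ that agrees with $\pi_{j-1}$ on the attaching region.

For $j=1$ and an edge $vw$ of length $\ell$, use a Euclidean ball of diameter $\ell+2\eta$. Place the attaching discs around two opposite poles, inside the caps of height $\eta$. Map these caps to $\pi(v)$ and $\pi(w)$, and use the height function to map the rest of the ball to a minimal geodesic between them.

For $j\ge2$, the map $\pi_{j-1}$ sends the attaching region into a ball $B(o,R)$ with $R=O(\delta)$. As $\delta$ is small, $\exp_o$ is a $2$-Lipschitz diffeomorphism on the closed ball of radius $R$ in $T_oM$. Extend $\exp_o^{-1}\circ\pi_{j-1}$ from the attaching region to a Lipschitz map $\Phi$ from $S^{n-1}$ to this closed ball. Give the handle the metric
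\[
dr^2+\kappa^{-2}\sinh^2(\kappa r)\,h_0,\qquad 0\le r\le5R,
\]
and map $(r,x)$ to $\exp_o(\chi(r)\Phi(x))$, where $\chi(r)=\max\{0,\frac{r-R}{4R}\}$. The radial derivative of this map is at most $\frac12$. The tangential derivative is at most $2\kappa\operatorname{Lip}(\Phi)/\sinh(\kappa R)$, which is less than $\frac12$ for large $\kappa$.

Apply Theorem \ref{Glue} to the disjoint union of $W_{j-1}$ and these balls, and call the result $W_j$. The maps just defined give a length nonincreasing map $W_\psi\to M$, which is within $O(\delta)$ of the identification $W_\psi\cong M_j$. Compose this map with $r$ to define $\pi_j$, and compose the identification with the diffeomorphism in (2) to define $\iota_j$. There are only $n$ steps, so the constants remain bounded.

\emph{Distances.} Use $\iota_n$ to transfer the metric and density of $W_n$ to $M$. This gives $(g,f)$ with $\wsec_f>-\varepsilon$. The map $\pi_n$ shows that
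\[
d_0\le d_g+O(\delta).
\]
Conversely, by (1) and (3) of Theorem \ref{Glue}, each point $x$ is within $g$-distance $O(\delta)$ of some $\hat v$, and then $d_0(x,v)=O(\delta)$. The same two properties give $d_g(\hat v,\hat w)\le d_K(v,w)+\delta$ for all vertices, provided $\eta$ is small enough in terms of $K$. With \eqref{graph} we get $d_g\le d_0+O(\sqrt\delta)$. Taking $\delta$ small completes the proof.
\end{proof}

For the first statement of Corollary \ref{Almost}, apply Theorem \ref{Dense} to a metric of diameter $\frac12$, with $\varepsilon\le\frac12$. For the second, recall that a compact length space is a Gromov--Hausdorff limit of finite metric graphs. A graph is in turn a limit of closed Riemannian $n$-manifolds, obtained by joining small spheres with thin tubes.

\section{Negative and symmetrized curvature}

The conformal metric used in \cite{W1,KWY} is $e^{-2f}g$. The map $(g,f)\mapsto(e^{-2f}g,-f)$ preserves the sign of $\wsec_f$ \cite[Proposition 2.1]{W1}, which suggests looking at the metric halfway between the two.

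\begin{lemma}\label{Half}
Let $\hat g=e^{-f}g$ and let $\sigma$ be a tangent plane. Write $df^\top$ and $df^\perp$ for the components of $df$ tangent and normal to $\sigma$. Then, with norms taken in $g$,
\begin{align*}
\sym\sec_f(\sigma)&=e^{-f}\sec_{\hat g}(\sigma)+\tfrac14|df^\perp|^2,\\
\sym\wsec_f(\sigma)&=e^{-f}\sec_{\hat g}(\sigma)+\tfrac14|df^\perp|^2+\tfrac12|df^\top|^2 .
\end{align*}
\end{lemma}

\begin{proof}
The formula for a conformal change reads
\[
e^{-f}\sec_{\hat g}(\sigma)=\sec_g(\sigma)+\tfrac12\operatorname{tr}_\sigma\Hess f-\tfrac14|df^\perp|^2 .
\]
The averages of $\Hess f(V,V)$ and $df(V)^2$ over the unit circle of $\sigma$ are $\frac12\operatorname{tr}_\sigma\Hess f$ and $\frac12|df^\top|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Sym}]
Choose a Morse function $\phi$ and a metric $\hat g$ with positive curvature near the critical points of $\phi$. Let $f=A\phi$ and $g=e^f\hat g$. By Lemma \ref{Half},
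\[
e^f\sym\wsec_f\ge\sec_{\hat g}+\tfrac14A^2|d\phi|^2_{\hat g},
\]
and the right side is positive for large $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Negative}]
Part (1) is immediate from the first formula of Lemma \ref{Half}.

For (2) we use the theorem of Sacks and Uhlenbeck \cite{SU}: a closed Riemannian manifold whose universal cover is not contractible contains a nonconstant branched minimal sphere $\Sigma$. Let $K$ be its Gauss curvature. Minimality gives $K\le\sec(T\Sigma)$, and by the first variation formula $\int_\Sigma\operatorname{tr}_{T\Sigma}DX=0$. If $m\ge0$ is the total branching order, the Gauss--Bonnet theorem now yields
\[
\int_\Sigma\sym\sec_X(T\Sigma)=\int_\Sigma\sec(T\Sigma)\ge\int_\Sigma K=4\pi+2\pi m>0 .
\]
This is impossible when $\sym\sec_X\le0$.
\end{proof}

\end{document}
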